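\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\newcommand{\eps}{\varepsilon}

\title{A Direct Count of Wickets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solymosi proved that a linear 3-uniform hypergraph with $n$ vertices and no
wicket has $o(n^2)$ edges, as Gy\'arf\'as and S\'ark\"ozy had conjectured. Each
of his two proofs applies two removal-type theorems in succession. We give a
short proof from first principles, using one vertex partition and the
Cauchy--Schwarz inequality. It needs no removal lemma and no
$(6,3)$-configurations, and it gives the explicit bound
$O\bigl(n^2/(\log^* n)^{1/10}\bigr)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of a theorem of Solymosi
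\cite{So}. We start with the definitions and some background.

\begin{defn}
A 3-uniform hypergraph is linear if every pair of vertices lies in at most one
edge. For such a hypergraph $F$, the Tur\'an number $ex_L(n,F)$ is the largest
number of edges in a linear 3-uniform hypergraph on $n$ vertices with no copy
of $F$.
\end{defn}

The $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RSz} says that
$ex_L(n,F)=o(n^2)$ when $F$ is the $(6,3)$-configuration, that is, three
pairwise intersecting edges with no common vertex. Gy\'arf\'as and S\'ark\"ozy
extended this to a large class of configurations \cite{GyS1}, and then studied
all configurations with at most five edges \cite{GyS2}. The case they left
open was the {\em wicket} $W$. Its vertices are the nine entries of a
$3\times3$ array, and its edges are the three rows and the first two columns
(Fig.~\ref{Wicket}). If the last column is made an edge as well, the Tur\'an
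number is quadratic, by a result of Gishboliner and Shapira \cite{GS}.

\begin{figure}[h]
\[
\begin{array}{|c|c|c}
\hline
e_1&f_2&z_3\\ \hline
e_2&f_3&z_1\\ \hline
e_3&f_1&z_2\\ \hline
\end{array}
\]
\caption{A wicket with columns $e$ and $f$ in a 3-partite hypergraph. The
subscript of a vertex is its class.}
\label{Wicket}
\end{figure}

Solymosi \cite{So} gave two proofs that $ex_L(n,W)=o(n^2)$, and we know of no
others. Both begin by using the triangle removal lemma to find $\Omega(n^3)$
copies of the $(6,3)$-configuration. The first builds an auxiliary graph from
these copies and a random perfect matching, and applies the induced matching
theorem to it. The second builds an auxiliary hypergraph and applies the
removal lemma of Frankl and R\"odl \cite{FR}. We use none of these theorems or
constructions, and count the wickets directly in the given hypergraph.

\section{The Main Result}

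\begin{thm}[Solymosi]\label{Main}
$ex_L(n,W)=o(n^2)$.
\end{thm}

We look for the two columns $e,f$ of Fig.~\ref{Wicket}. The idea is to
partition the vertices, and to ask that $e_1,f_1$ share a part and $e_2,f_2$
share a part, {\em with no condition on $e_3,f_3$}. The two conditions are
enough to make each of the pairs $e_1f_2$, $e_2f_3$, $e_3f_1$ look, to the
partition, like a pair inside $e$ or $f$. Leaving out the third condition keeps
these pairs evenly spread, so that a small set of exceptional pairs does no
harm.

The partition comes from a standard lemma, whose short proof we include. It is
the weak regularity argument of Frieze and Kannan \cite{FK}, iterated as in Tao
\cite{Tao}. Let $|V|=n$. For $D\colon V^2\to\mathbb R$ put
\[
\|D\|_1=\sum_{u,v}|D(u,v)|,\qquad
\|D\|_\square=\max_{\alpha,\beta\colon V\to[0,1]}
\Bigl|\sum_{u,v}D(u,v)\alpha(u)\beta(v)\Bigr|.
\]
By bilinearity, the maximum is attained at the indicator functions of two sets.
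For a partition $P$ of $V$, the function $D_P$ is obtained by averaging $D$
over each block $X\times Y$, where $X,Y\in P$.

\begin{lem}\label{Partition}
For every $\eps>0$ there is a $K=K(\eps)$ with the following property. For
every $G\colon V^2\to\{0,1\}$ there are partitions $P,Q$ of $V$ such that $P$
has $k\le K$ parts and
\[
\|G_Q-G_P\|_1\le\eps n^2,\qquad \|G-G_Q\|_\square\le\eps n^2/k^4.
\]
\end{lem}

\begin{proof}
Let $q(P)=n^{-2}\sum_{u,v}G_P(u,v)^2\in[0,1]$. If $Q$ refines $P$, then
$G_Q-G_P$ is orthogonal to $G_P$, so by Cauchy--Schwarz
\[
q(Q)-q(P)=n^{-2}\sum_{u,v}\bigl(G_Q(u,v)-G_P(u,v)\bigr)^2
\ge n^{-4}\|G_Q-G_P\|_1^2.
\]
Start with $P=Q=\{V\}$ and repeat the following, with $k=|P|$, until both
required inequalities hold. If the first fails, replace $P$ by $Q$. This raises
$q(P)$ by at least $\eps^2$. If only the second fails, take two sets $A,B$
witnessing this, and use them to cut each part of $Q$ into at most four pieces.
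For the new partition $Q'$, the functions $G_{Q'}$ and $G$ have the same sum on
$A\times B$, so $\|G_{Q'}-G_Q\|_1>\eps n^2/k^4$. Replace $Q$ by $Q'$. This
raises $q(Q)$ by at least $\eps^2/k^8$.

Hence the process stops, $P$ changes at most $\eps^{-2}$ times, and each change
takes its number of parts from $k$ to at most $k\cdot4^{k^8/\eps^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
In a random 3-colouring of the vertices, an edge gets all three colours with
probability $2/9$. So it suffices to find a wicket in a linear 3-partite
hypergraph with $n$ vertices and at least $cn^2$ edges, where $c>0$ is fixed
and $n$ is large. Let $V=V_1\cup V_2\cup V_3$ be its vertex set. We write edges
as $e=(e_1,e_2,e_3)$ with $e_i\in V_i$, and read subscripts modulo $3$. Put
$G(u,v)=1$ if $u$ and $v$ are distinct vertices of a common edge, and
$G(u,v)=0$ otherwise.

\begin{enumerate}
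\item\label{columns}
{\em Two disjoint edges $e,f$ with
\begin{equation}\tag{$*$}\label{rows}
G(e_1,f_2)=G(e_2,f_3)=G(e_3,f_1)=1
\end{equation}
are the columns of a wicket.} Indeed, let $z_{i+2}\in V_{i+2}$ be the third
vertex of the edge through $e_i$ and $f_{i+1}$. That edge is neither $e$ nor
$f$, so $z_{i+2}\notin e\cup f$ by linearity. Thus the nine vertices in
Fig.~\ref{Wicket} are distinct.

\medskip
\item\label{weights}
{\em A weighted count.} Take $P,Q,k$ from Lemma \ref{Partition} with
$\eps=c^5/112$, and write $g=G_P$. For $X\in P$ put $s_X=|X|+n/k$, so that
$\sum_X s_X=2n$. An edge $e$ has {\em type} $(X,Y)\in P^2$ if $e_1\in X$ and
$e_2\in Y$. Put $w(e,f)=1/(s_Xs_Y)$ if $e$ and $f$ both have type $(X,Y)$, and
$w(e,f)=0$ if their types differ. Note that $w\le k^2/n^2$. Summing over
ordered pairs of edges, define
\[
T(F_1,F_2,F_3)=\sum_{e,f}w(e,f)\,F_1(e_1,f_2)\,F_2(e_2,f_3)\,F_3(e_3,f_1).
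\]
We want a lower bound for $T(G,G,G)$.

\medskip
\item\label{mainterm}
{\em We have $T(g,g,g)\ge7\eps n^2$.} Call an edge good if $g\ge c$ on all
three of its pairs. Since $g$ is the average of $G$ on each block, at most
$cn^2/2$ unordered pairs have $G=1$ and $g<c$. Each lies in just one edge, so
at least $cn^2/2$ edges are good. If $e,f$ are good and have the same type,
then
\[
g(e_1,f_2)\,g(e_2,f_3)\,g(e_3,f_1)=g(e_1,e_2)\,g(f_2,f_3)\,g(e_3,e_1)\ge c^3.
\]
Let $m_{XY}$ be the number of good edges of type $(X,Y)$. By Cauchy--Schwarz,
\[
T(g,g,g)\ge c^3\sum_{X,Y}\frac{m_{XY}^2}{s_Xs_Y}
\ge c^3\,\frac{(cn^2/2)^2}{(2n)^2}=7\eps n^2.
\]

\medskip
\item\label{spread}
{\em If $F_{i+1},F_{i+2}$ take values in $[0,1]$, then
$|T(F_1,F_2,F_3)|\le\|F_i\|_1$.} It is enough to check that, for fixed $u,v$,
the pairs $e,f$ of equal type with $(e_i,f_{i+1})=(u,v)$ have total weight at
most $1$. Call their type $(X,Y)$, and recall that two vertices determine an
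edge.
\begin{itemize}
\item If $i=1$, then $u,v$ determine $X,Y$. There are at most $|Y|$ choices
for $e$ and $|X|$ for $f$, and each pair has weight at most $1/(|X||Y|)$.
\item If $i=2$, then $u$ determines $Y$, leaving at most $|Y|$ choices for
$f$. Each determines $X$ and leaves at most $|X|$ choices for $e$, of total
weight at most $1/|Y|$.
\item If $i=3$, then $v$ determines $X$, leaving at most $|X|$ choices for
$e$. Each determines $Y$ and leaves at most $|Y|$ choices for $f$, of total
weight at most $1/|X|$.
\end{itemize}

\medskip
\item\label{cut}
{\em Under the same assumption, $|T(F_1,F_2,F_3)|\le k^4\|F_i\|_\square$.} Fix
the common type and the vertices $x=e_{i+2}$, $y=f_{i+2}$, in one of at most
$k^2n^2$ ways. Now $w$ is constant, and $e,f$ vary independently, with $e$
determined by $u=e_i$ and $f$ by $v=f_{i+1}$. Put
$\alpha(u)=F_{i+1}(e_{i+1},y)$ and $\beta(v)=F_{i+2}(x,f_i)$, with value $0$
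if there is no such edge. The corresponding terms of $T$ add up to
$w\sum_{u,v}F_i(u,v)\alpha(u)\beta(v)$, which is at most
$(k^2/n^2)\|F_i\|_\square$ in absolute value.
\end{enumerate}

\medskip
\noindent
To finish, change the three arguments of $T(g,g,g)$ from $g$ to $G$, one at a
time. Write $G-g=(G_Q-G_P)+(G-G_Q)$, and apply step (\ref{spread}) to the first
summand and step (\ref{cut}) to the second. By the choice of $P$ and $Q$, each
change costs at most $2\eps n^2$. So step (\ref{mainterm}) gives
$T(G,G,G)\ge\eps n^2$. Since $w\le K^2/n^2$, at least $\eps n^4/K^2$ pairs
$(e,f)$ satisfy \eqref{rows}. All degrees are less than $n$, so at most $n^3$
pairs $(e,f)$ intersect. If $n>K^2/\eps$, then some disjoint pair satisfies
\eqref{rows}, and step (\ref{columns}) gives a wicket.
\end{proof}

\section{Further Remarks}

The proof shows that, for large $n$, a linear 3-uniform hypergraph with $cn^2$
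edges contains $\Omega_c(n^4)$ wickets. It also gives an explicit bound. The
number $K$ in Lemma \ref{Partition} is at most a tower of twos of height
$O(\eps^{-2})=O(c^{-10})$, and $n\le K^2/\eps$ if there is no wicket. Therefore
\[
ex_L(n,W)=O\bigl(n^2/(\log^* n)^{1/10}\bigr),
\]
where $\log^*$ is the iterated logarithm. No rate is stated in \cite{So}. In
the first proof there, the constant supplied by triangle removal becomes the
density in the induced matching theorem. Even with Fox's bounds \cite{Fox},
this leads to a tower whose height is itself a tower.

The new ingredient here is the choice of pairs in step (\ref{weights}), which
makes steps (\ref{mainterm}) and (\ref{spread}) hold at the same time. The
other ingredients have precedents. Changing one factor at a time is the usual
proof of a counting lemma. Weighting a count according to the regular
structure, so that the main term does not depend on its complexity, is familiar
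from Green's theorem on popular differences \cite{Gr}. Step (\ref{cut}) fixes
two vertices so that the rest of the wicket falls into two independent halves
joined by one row. The same is done, with a different pair of vertices, in
\cite{GyS1} and in the first proof of \cite{So}.

Lemma \ref{Partition} is still a regularity argument, and we do not know how to
avoid tower-type constants. A wide gap remains between the bound above and
constructions such as that of F\"uhrer and Solymosi \cite{FS}, who used cap
sets to show that $ex_L(n,W)=\Omega(n^{1.544})$.

\end{document}
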